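\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ord}{\mathcal O}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bff}{\mathbf f}
\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ai}{Ai}
\DeclareMathOperator{\bi}{Bi}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The exponential law across a level crossing]{The optimal exponential law for predissociation across an energy-level crossing}
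\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the survival amplitude, with no energy cut-off, of a vibrational state of a two-level molecule whose confining level crosses a dissociative one. For all energies in a fixed neighbourhood of the crossing, we find the exact order of the distance, uniform in time, between this amplitude and a pure exponential. At the crossing energy the order is $h$ for an elliptic coupling and $h^{5/3}$ for a vector field, and the correction is an explicit Airy integral. With the cut-off used by Briet and Martinez, we add a term to their expansion, show that the coefficient of the exponential is $1+\ord(h)$, and prove the bound of order $h^{4/3}$ that they expected for the physical model.
\end{abstract}

\maketitle

\noindent{\it Keywords:} Resonances; predissociation; level crossing; survival amplitude.

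\noindent{\it Subject classifications:} 81Q20; 35B34; 34E20.

\section{Introduction}

This paper deals with the time evolution of a predissociating molecular state in the Born--Oppenheimer approximation. The Hamiltonian $H$ couples two one-dimensional Schr\"odinger operators with semiclassical parameter $h$. One potential is confining, the other is dissociative, and they cross at the energy $0$. An eigenvalue $\lambda$ of the confining operator, with eigenstate $\phi$, turns into a resonance $\rho$ of $H$. The widths of such resonances are known below the crossing \cite{As}, at the crossing \cite{FMW1,FMW2,AFH}, and above it \cite{FMW3}. We ask how well $e^{-it\rho}$ approximates the survival amplitude
\[
\cA_\phi(t):=\la e^{-itH}\phi,\phi\ra .
\]

For small perturbations of a fixed operator this is a classical question, see \cite{Hu2,CGH,JN}. Predissociation by tunnelling is treated in \cite{BM1}, with and without an energy cut-off. The closest work to ours is that of Briet and Martinez \cite{BM2}. For $\lambda=\ord(h^{2/3})$, and for a cut-off $g$ of width $h$ around $\lambda$, they prove
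\begin{equation}\label{BM}
\la e^{-itH}g(H)\phi,\phi\ra=b\,e^{-it\rho}+h^{\frac23}q_0(t,h)+\ord(h\la ht\ra^{-\infty}),\qquad b=1+\ord(h^{\frac13}),
\end{equation}
with an explicit $q_0$ that depends on $g$. In the physical model the coupling is a vector field. They expected the non-exponential part to be $\ord(h^{4/3}\la ht\ra^{-\infty})$ in that case, and announced a proof; we are not aware that one has appeared.

Here we remove the cut-off, and we let $\lambda$ vary in an interval $[-\delta,\delta]$ independent of $h$. We show that $\sup_{t\ge0}|\cA_\phi(t)-e^{-it\rho}|$ has exactly the following order.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c}
\text{coupling}&-\delta\le\lambda\le-h^{2/3}&|\lambda|\le h^{2/3}&h^{2/3}\le\lambda\le\delta\\ \hline
\text{elliptic}&h^2|\lambda|^{-3/2}&h&h\\
\text{non-vanishing vector field}&h^2|\lambda|^{-1/2}&h^{5/3}&h\lambda
\end{array}
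\]
No other exponential $b'e^{-it\rho'}$ gives a better order. In particular, the term of order $h^{2/3}$ in \eqref{BM} is produced by the cut-off. The true correction is smaller, lives on the shorter time scale $h^{-2/3}$, and is computed below. In the setting of \eqref{BM} itself, we reduce the error to $\ord(h^{4/3}\la ht\ra^{-\infty})$, find the leading term of $b-1$, which has order $h$, and prove the expected bound for the physical model together with its leading term.

Our starting point is Stone's formula for the distorted resolvent, as in \cite{CGH,BM1,BM2}. The term $q_g$ of \eqref{defq} is, up to a phase, the term $r_0$ isolated in \cite{BM1,BM2}. The main new step is Proposition \ref{key}, which bounds all the other terms at once, uniformly across the crossing. To prove it, we perform the usual first step of adiabatic decoupling outside an energy-dependent neighbourhood of the crossing point, and we work in weighted $L^1$ and $L^\infty$ norms. We then compute $q_g$ from a uniform Airy approximation of a Franck--Condon factor. Such approximations are classical in chemical physics (see \cite{Ch}), and for energies $\ord(h^{2/3})$ their leading terms appear in \cite{FMW1,FMW2,AFH}.

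Section 2 states the results and Section 3 sets up the distortion. Sections 4 and 5 contain the resolvent estimates, and Section 6 derives a resonance expansion from them. Sections 7 and 8 study the main correction. The theorems are proved in Section 9, and some Airy integrals are computed in the Appendix.

\section{Assumptions and main results}

Let
\[
H=\begin{pmatrix}P_1&hW\\hW^*&P_2\end{pmatrix},\qquad P_j=h^2D_x^2+V_j(x),
\]
act on $L^2(\R)\oplus L^2(\R)$. The assumptions are those of \cite{BM2}.

\medskip
\noindent{\bf Assumption (A1)} The potentials are real on $\R$ and holomorphic in $\Gamma=\{|\im x|<\varepsilon_0\la\re x\ra\}$ for some $\varepsilon_0>0$.

\noindent{\bf Assumption (A2)} They have limits as $\re x\to\pm\infty$ in $\Gamma$. The limit of $V_2$ at $+\infty$ is negative, and the other three are positive.

\noindent{\bf Assumption (A3)} For some $x^*<0$, $V_1$ is negative on $(x^*,0)$ and positive outside $[x^*,0]$. The potential $V_2$ is positive on $(-\infty,0)$ and negative on $(0,\infty)$. Moreover $V_1'(x^*)<0$, $\tau_1:=V_1'(0)>0$ and $\tau_2:=-V_2'(0)>0$.

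\noindent{\bf Assumption (A4)} $W=a_0(x)+ia_1(x)hD_x$, with $a_0,a_1$ bounded and holomorphic in $\Gamma$, and real on $\R$.
\medskip

We fix $\delta_*>0$ small enough. Let $\lambda\in\Sp(P_1)\cap[-\delta_*,\delta_*]$, let $\varphi$ be a real normalized eigenfunction, and put $\phi=(\varphi,0)$ and $\psi=W^*\varphi$. We set
\[
m=0\ \text{ if }a_0(0)\neq0,\qquad m=1\ \text{ if }a_0(0)=0,\qquad \kappa=(|\lambda|+h^{\frac23})^{\frac12}.
\]
The physical model has $m=1$. The sizes of the main correction and of the error will be $\eta$ and $\varepsilon^2$, where
\[
\begin{aligned}
&\eta=h\kappa^{2m},&&\varepsilon=h\kappa^{m-1}\big(1+\ln(\kappa^3/h)\big)&&\text{if }\lambda\ge0,\\
&\eta=h^2\kappa^{2m-3},&&\varepsilon=h\kappa^{m-1}&&\text{if }\lambda<0.
\end{aligned}
\]
Since $\kappa^3\ge h$, one always has
\begin{equation}\label{sizes}
h=\ord(\varepsilon),\qquad \varepsilon=\ord(h^{\frac23}),\qquad \varepsilon^2=\ord(\kappa\eta).
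\end{equation}

Let $\sigma(E)$ be the density of the spectral measure of $h\psi$ with respect to $P_2$. It is analytic on $(-5\delta_*,5\delta_*)$, and Proposition \ref{FC} gives its asymptotics. For a smooth $g$ with compact support in this interval, we define
\begin{equation}\label{defq}
q_g(t)=\int_\R\frac{e^{-it(E-\lambda)}g(E)\sigma(E)}{(E-\lambda-i0)^2}\,dE .
\end{equation}
We fix $\chi\in C_0^\infty((-3\delta_*,3\delta_*);[0,1])$ equal to $1$ on $[-2\delta_*,2\delta_*]$, and write $q=q_\chi$.

\begin{theorem}\label{th1}
Assume (A1)--(A4). There exist $\delta,c_*,C>0$ such that the following holds for $h$ small enough and all $\lambda\in\Sp(P_1)\cap[-\delta,\delta]$. The disc $|z-\lambda|<c_*h$ contains exactly one resonance $\rho$ of $H$. Let $b$ be the residue at $\rho$ of the continuation of $\la(z-H)^{-1}\phi,\phi\ra$ from $\im z>0$. Then, uniformly in $\lambda$ and $t\ge0$,
\begin{equation}\label{main1}
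\cA_\phi(t)=b\,e^{-it\rho}+e^{-it\lambda}q(t)+\ord(\varepsilon^2),\qquad b=1-q(0)+\ord(\varepsilon^2),
\end{equation}
and
\begin{equation}\label{upper}
\sup_{t\ge0}|\cA_\phi(t)-e^{-it\rho}|\le C\eta .
\end{equation}
If $(a_0(0),a_1(0))\ne(0,0)$, then also
\begin{equation}\label{lower}
\inf_{b',\rho'\in\C}\ \sup_{t\ge0}|\cA_\phi(t)-b'e^{-it\rho'}|\ge\eta/C .
\end{equation}
\end{theorem}

In the energy range of \cite{BM2}, the correction has a universal form. Let $T(E)=\int_{\{V_1<E\}}(E-V_1)^{-1/2}dx$ be the classical period, and set
\[
\gamma=\tau_1^{-1}+\tau_2^{-1},\qquad \omega=\gamma^{-\frac13}\tau_2^{-1},\qquad \mu_0=\gamma^{\frac23}h^{-\frac23}\lambda,
\]
\[
\cK=\frac{2\pi}{T(0)\tau_1\tau_2\gamma^{2/3}},\qquad \cK_m=\cK\gamma^{-\frac{2m}3}a_m(0)^2,
\]
\[
Q_m(\mu,s)=\int_\R e^{-isy}\,\frac{\ai^{(m)}(-\mu-y)^2}{(y-i0)^2}\,dy .
\]

\begin{theorem}\label{th2}
Assume (A1)--(A4) and fix $C_0>0$. Uniformly for $|\lambda|\le C_0h^{2/3}$ and $t\ge0$,
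\begin{equation}\label{main2}
\cA_\phi(t)=b\,e^{-it\rho}+h^{1+\frac{2m}3}\omega\cK_m\,e^{-it\lambda}Q_m\big(\mu_0,h^{\frac23}t/\omega\big)+\ord(h^{\frac{4+2m}3}),
\end{equation}
\begin{equation}\label{mainb}
b=1+h^{1+\frac{2m}3}\pi\omega\cK_m(-\mu_0)^m\big[\ai\cdot(\bi+i\ai)\big]'(-\mu_0)+\ord(h^{\frac{4+2m}3}).
\end{equation}
\end{theorem}

The derivative in \eqref{mainb} has no real zero (see the Appendix), so $|b-1|$ has exact order $h$ when $m=0$. In that case the exponent $4/3$ in \eqref{main2} is also optimal, see Proposition \ref{sharp}.

Finally, we take the cut-off of \cite{BM2}: $g(E)=g_0((E-\lambda)/h)$, where $g_0$ is smooth, equals $1$ near $0$, and has compact support in $\{|v|<2\pi/T(0)\}$. We set
\[
F_n(s)=\int_\R\frac{e^{-isv}g_0(v)}{(v-i0)^n}\,dv,\qquad
\mathcal B(\mu)=\cK\Big(a_0(0)\ai(-\mu)-(h/\gamma)^{\frac13}a_1(0)\ai'(-\mu)\Big)^2 .
\]

\begin{theorem}\label{th3}
Assume (A1)--(A4) and fix $C_0>0$. Uniformly for $|\lambda|\le C_0h^{2/3}$ and $t\ge0$, and with $b$ as in \eqref{mainb},
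\[
\begin{aligned}
\la e^{-itH}g(H)\phi,\phi\ra=b\,e^{-it\rho}&+e^{-it\lambda}\Big(h^{\frac23}\mathcal B(\mu_0)F_2(ht)+h\,\omega\,\mathcal B'(\mu_0)F_1(ht)\Big)\\
&+\ord\big(h^{\frac{4+2m}3}\la ht\ra^{-\infty}\big).
\end{aligned}
\]
In particular, if $a_0(0)=0$, the non-exponential part is $\ord(h^{4/3}\la ht\ra^{-\infty})$, with leading term $h^{4/3}\cK_1\ai'(-\mu_0)^2e^{-it\lambda}F_2(ht)$.
\end{theorem}

\begin{remark}
One has $F_2(0)=-\int(1-g_0)v^{-2}dv$, which is negative if $0\le g_0\le1$. The term of order $h^{2/3}$ agrees with the formula at the end of \cite[Section 9]{BM2} when the normalization constant there is given by $4c_0^2=2\pi/T(0)$. (The function $F$ in the statement of \cite[Theorem 2.1]{BM2} is $-2iF_2$.) Negative times are obtained by complex conjugation.
\end{remark}

\section{Preliminaries}

Constants $c,C>0$ are independent of $h$, $\lambda$, $z$ and $t$, and $A\asymp B$ means $cB\le A\le CB$. By the Bohr--Sommerfeld rule \cite{Ya}, consecutive eigenvalues of $P_1$ near a small energy $E$ differ by $2\pi h/T(E)+\ord(h^2)$. We fix $c_*\in(0,1/4)$, as small as we wish, such that these gaps exceed $8c_*h$. We put
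\[
\Omega=\{|\re z|<5\delta_*,\ |\im z|<h\},\qquad\Omega'=\{z\in\Omega\,;\ \dist(z,\Sp P_1)>c_*h/2\},
\]
and write $E=\re z$. The equation $V_1=E$ has two real roots, the equation $V_2=E$ has one, and they are simple. We denote by $x_j(E)$ the root of $V_j=E$ near $0$.

Let $\R_\theta=\{y+i\theta\nu(y);\,y\in\R\}$, ordered by $y$. Here $\nu(y)=y\nu_0(y)$, where $\nu_0$ is smooth and non-decreasing, vanishes for $y\le x_\infty$, and equals $1$ for $y\ge x_\infty+1$. We have $0\le\nu\le y\nu'$, and $xV_j'(x)\to0$ at infinity by Cauchy's estimates. Hence, taking $x_\infty$ large and then $\theta>0$ small, we have for $y\ge x_\infty$ and $z\in\Omega$
\begin{equation}\label{dist}
\re\big((1+i\theta\nu')\sqrt{V_1-z}\big)\ge c,\qquad \im\big((1+i\theta\nu')\sqrt{z-V_2}\big)\ge c\theta\nu'-Ch .
\end{equation}
Let $I$ be the arc of $\R_\theta$ going from a point slightly to the left of $x^*$ to the point with $y=x_\infty+1$. We choose it so that $\re(V_1-V_2)$ vanishes only at $0$ on a compact neighbourhood $I'$ of $I$ in $\R_\theta$. The number $\delta_*$ is chosen after these data.

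Let $H_\theta$ and $P_j^\theta$ be the operators acting on $\R_\theta$. They are symmetric for the bilinear form $(u,v)=\int_{\R_\theta}u\cdot v\,dx$. We use the following standard facts \cite{Hu1}. The resonances in $\Omega$ are the eigenvalues of $H_\theta$, and they lie in $\im z\le0$. The operators $P_1^\theta$ and $P_1$ have the same eigenvalues in $\Omega$, with the same multiplicities. For $\im z>0$, the distortion does not change matrix elements of the resolvents between functions that are holomorphic and exponentially decaying in the sector swept by the contour.

Put $\Psi=(0,\psi)$, $R_j(z)=(P_j^\theta-z)^{-1}$, and
\[
\Sigma(z)=h^2(\Psi,(H_\theta-z)^{-1}\Psi),\qquad\Sigma_0(z)=h^2(\psi,R_2(z)\psi).
\]
Thus $\sigma=\pi^{-1}\im\Sigma_0$ on the real axis. Using $(H_\theta-\lambda)\phi=h\Psi$ twice, and $(\phi,\Psi)=0$, we get
\begin{equation}\label{G}
\mathcal G(z):=(\phi,(H_\theta-z)^{-1}\phi)=\frac1{\lambda-z}+\frac{\Sigma(z)}{(z-\lambda)^2}.
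\end{equation}

\section{Fundamental solutions}

We treat the equation for $\varphi$ as a third channel, with index $0$. Set
\[
U_0=V_1-\lambda,\qquad U_1=V_1-z,\qquad U_2=V_2-z,\qquad k_j=(|U_j|+h^{\frac23})^{\frac12},
\]
\[
A_j=\begin{pmatrix}0&1\\U_j&0\end{pmatrix},\qquad L_j=\frac d{dx}-\frac1hA_j .
\]
If $\bu=(u,hu')$, then $L_j\bu=(0,-h^{-1}(P_j-z)u)$ for $j=1,2$. The vector $\bphi=(\varphi,h\varphi')$ satisfies $L_0\bphi=0$. At each point of $\R_\theta$ we equip $\C^2$ with the norms
\[
|(u,v)|_j=k_j^{1/2}|u|+k_j^{-1/2}|v| .
\]
We denote by $|\cdot|_{j\to i}$ the corresponding matrix norms, and by $L^1_j$, $L^\infty_j$ the corresponding spaces on $\R_\theta$. Integrals of norms are taken with respect to arc length. Note that $|A_j|_{j\to j}\le k_j$ and $|\det(\bu,\bv)|\le|\bu|_j|\bv|_j$.

Let $S_j$ be the non-decreasing function on $\R_\theta$ with $dS_j=|\re(\sqrt{U_j}\,dx)|$ which vanishes at the real zero of $\re U_j$ near $0$. Outside $I$ it grows at a rate at least $c$. It is $\ord(h)$ on the real, classically allowed part of $I$, because $|\im z|<h$.

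\begin{proposition}\label{fund}
Let $z\in\Omega$. Every solution of $L_j\bu=0$ satisfies
\begin{equation}\label{growth}
|\bu(x)|_j\le Ce^{|S_j(x)-S_j(y)|/h}|\bu(y)|_j ,
\end{equation}
and $|\bphi|_0\le Ce^{-|S_0|/h}$. If $j=2$, or if $j=1$ and $z\in\Omega'$, then $L_j$ is injective on $L^2$ and has a right inverse $G_j$ whose kernel is $\ord(e^{-|S_j(x)-S_j(y)|/h})$ for the norms $|\cdot|_j$. In particular,
\begin{equation}\label{Gj}
\|G_j\bff\|_{L^\infty_j}+h^{-1}\int_{\R_\theta\setminus I}|G_j\bff|_j\le C\|\bff\|_{L^1_j}.
\end{equation}
\end{proposition}

\begin{proof}
Remove from $\R_\theta$ the intervals of radius $Mh^{2/3}$ around the real zeros of $\re U_j$, with $M$ large and fixed. On these intervals $k_j\asymp h^{1/3}$, and \eqref{growth} follows from Gronwall's lemma.

On each remaining arc, take $p=\sqrt{U_j}$ with $\re p>0$ if the arc is classically forbidden, and $p=-i\sqrt{-U_j}$ otherwise. By \eqref{dist}, $\re\int_y^xp=S_j(x)-S_j(y)+\ord(h)$ on the arc. The functions $p^{-1/2}e^{\pm\int p/h}$ solve $u''=(h^{-2}U_j+\varrho)u$ with $\varrho=p^{1/2}(p^{-1/2})''$, and
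\[
h\int|\varrho/p|+h\sup|p'/p^2|\le C(M^{-\frac32}+h).
\]
The Volterra equations of the Liouville--Green method \cite[Chapter 6]{Ol} therefore have bounded kernels, and they give solutions
\begin{equation}\label{LG}
\bu_\pm=e^{\pm\int p/h}\Big(p^{-\frac12}\big(1+\ord(M^{-\frac32})\big),\ \pm p^{\frac12}\big(1+\ord(M^{-\frac32})\big)\Big).
\end{equation}
This proves \eqref{growth} on each arc, hence everywhere.

Let $\bu_L$ be a multiple of $\bu_+$ on the first arc, with $|\bu_L|_j\asymp e^{S_j/h}$ there. Let $\bu_R$ be a multiple of $\bu_-$ on the last arc, with $|\bu_R|_j\asymp e^{-S_j/h}$ there. By \eqref{growth} the upper bounds hold on all of $\R_\theta$. Both norms are $\asymp1$ on the real allowed part of $I$. For $j=0$ both solutions are multiples of $\bphi$, and the normalization of $\varphi$ gives the bound on $\bphi$.

For $j=1,2$, let $D=\det(\bu_L,\bu_R)$ and
\[
G_j\bff(x)=D^{-1}\Big(\bu_R(x)\int_{-\infty}^x\det(\bu_L,\bff)+\bu_L(x)\int_x^{+\infty}\det(\bu_R,\bff)\Big).
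\]
It remains to prove that $|D|\ge c$.

For $j=1$, take two disjoint fixed intervals $J<J'$ inside the well. The operator $1_J(P_1-z)^{-1}1_{J'}$ has rank one, and by \eqref{LG} its norm is $\asymp(h|D|)^{-1}$. This norm is at most $2/(c_*h)$, since $P_1$ is self-adjoint.

For $j=2$, consider $\im(\bar u\,hu')$ at $x_0=x_2(E)+Mh^{2/3}$. For $\bu_R$ it is at least $c$, by \eqref{LG}. For $\bu_L$ its modulus is
\[
h^{-1}|\im z|\int_{-\infty}^{x_0}|u_L|^2=\ord(h^{\frac13}).
\]
Both vectors have norm $\asymp1$ at $x_0$, so they cannot be almost proportional. Thus $|D|\ge c$.
\end{proof}

\section{Resolvents}

Set
\[
B_0=B_1=\begin{pmatrix}0&0\\a_0&a_1\end{pmatrix},\qquad B_2=\begin{pmatrix}0&0\\a_0-ha_1'&-a_1\end{pmatrix},\qquad
\cL=\begin{pmatrix}L_1&-B_1\\-B_2&L_2\end{pmatrix}.
\]
The equation $(H_\theta-z)v=f$ is equivalent to $\cL\bv=\bff$, with $\bv_j=(v_j,hv_j')$ and $\bff_j=(0,-f_j/h)$.

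We call $z\in\Omega$ \emph{near} if $|E-\lambda|\le c_1\kappa^2$, and \emph{far} otherwise, where $c_1>0$ is a small constant. We put $k_*=\kappa$ in the first case and $k_*=h^{1/3}$ in the second, and
\[
K=(\kappa^2+|E-\lambda|)^{\frac12},\qquad\beta=K^m(h/k_*)^{\frac12},\qquad\varepsilon_*=h+\beta^2\big(1+\ln(k_*^3/h)\big).
\]
Then $ch^{2/3}\le\beta\le Ch^{1/3}$ and $\varepsilon_*\le Ch^{2/3}$. The next lemma removes the coupling away from the crossing point.

\begin{lemma}\label{hom}
For $(i,j)\in\{(1,2),(2,1),(0,2),(2,0)\}$ there are smooth matrix functions $X_{ij}$, $Y_{ij}$ on $\R_\theta$ such that
\begin{equation}\label{homeq}
L_iX_{ij}-X_{ij}L_j=B_i+Y_{ij}.
\end{equation}
The function $X_{ij}$ is supported in $I'$, and $Y_{ij}=\ord(1)$ outside $I$. For all $l,n\in\{0,1,2\}$,
\begin{align}
\sup|X_{ij}|_{j\to i}+\int_I|Y_{ij}|_{j\to i}&\le C\beta,\label{XY}\\
\int|B_nX_{ij}|_{j\to l}+\int|X_{02}B_2|_{l\to0}&\le C\varepsilon_* .\label{BX}
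\end{align}
\end{lemma}

\begin{proof}
Let $x_c=\ord(|E-\lambda|)$ be the real zero of $\re(U_j-U_i)$ near $0$, and let $r=|x-x_c|$. Let $(a,\tilde a)$ be the second row of $B_i$, and put $w=K^m+r^{1/2}$. On $I'$ we have, for every $l$,
\[
cr\le|U_j-U_i|\le C(r+h),\qquad k_l\le C(K+r^{\frac12}),\qquad|a|+|\tilde a|k_l\le Cw .
\]
If $c_1$ is small, then $k_l\ge ck_*$ for $r\le ck_*^2$. Since the zeros of $\re U_l$ are simple, it follows that
\begin{equation}\label{time}
\int_{I'\cap\{r\le R\}}(k_lk_n)^{-\frac12}\le\frac{CR}{k_*+R^{1/2}}\qquad(R>0).
\end{equation}

Let $N=A_iB_i+B_iA_j=a+\tilde aA_j$. Since $A_l^2=U_l$, we have $A_iN-NA_j=(U_i-U_j)B_i$. Put $d=(hk_*)^{1/2}$, so that $h^{2/3}\le d\le k_*^2$. Choose $\vartheta$ smooth and supported in $I'\cap\{r\ge d\}$, equal to $1$ on $I\cap\{r\ge2d\}$, with $0\le\vartheta\le1$ and $|\vartheta'|\le C/r$. Then \eqref{homeq} holds with
\[
X_{ij}=\frac{h\vartheta N}{U_j-U_i},\qquad Y_{ij}=X_{ij}'-(1-\vartheta)B_i .
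\]

Write $\pi_{ij}=(k_ik_j)^{-1/2}$. The definition of the norms gives
\[
|B_n|_{j\to l}\le Cw\pi_{lj},\qquad|N|_{j\to j}\le Cw,\qquad|N'|_{j\to i}\le C\pi_{ij}.
\]
For $r\ge d$ we also have $|k_i-k_j|\le Cr^{1/2}$, hence
\[
|\mathrm{Id}|_{j\to i}=\max(k_i,k_j)\pi_{ij}\le C(1+r^{\frac12}\pi_{ij}).
\]
Thus $|X_{ij}|_{j\to i}\le Chwr^{-1}(1+r^{1/2}\pi_{ij})$. For $d\le r\le ck_*^2$ this is $\ord(hK^m/d)=\ord(\beta)$. For $r\ge ck_*^2$ we use $\pi_{ij}\le h^{-1/3}$ and get $\ord(h^{2/3}K^m/k_*)=\ord(\beta)$.

By \eqref{time}, the term $(1-\vartheta)B_i$ contributes $\ord(K^md/k_*)=\ord(\beta)$ to the integral in \eqref{XY}. Next,
\[
|X_{ij}'|_{j\to i}\le Ch\big(wr^{-2}(1+r^{\frac12}\pi_{ij})+r^{-1}\pi_{ij}\big),
\]
so that
\begin{equation}\label{dy1}
\int_{R\le r\le2R}|X_{ij}'|_{j\to i}\le Ch(K^mR^{-1}+R^{-\frac12}).
\end{equation}
Summing over the dyadic values $R=d,2d,4d,\dots$ gives \eqref{XY}.

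Finally, $|B_nX_{ij}|_{j\to l}\le Chw^2r^{-1}\pi_{lj}$. Since $A_2B_2=A_0B_2$, we may replace $N$ by $a+\tilde aA_0$ in $X_{02}B_2$, and we get $|X_{02}B_2|_{l\to0}\le Chw^2r^{-1}\pi_{0l}$. The integral of either quantity over $\{R\le r\le2R\}$ is at most
\begin{equation}\label{dy2}
Ch\,\frac{K^{2m}+R}{k_*+R^{1/2}} .
\end{equation}
There are $\ord(1+\ln(k_*^3/h))$ dyadic values of $R$ between $d$ and $k_*^2$. The larger values, which are bounded by a constant, contribute $\ord(\beta^2+h)$. This proves \eqref{BX}.
\end{proof}

\begin{proposition}\label{inv}
The operator $H_\theta-z$ is Fredholm of index $0$ for $z\in\Omega$, and invertible for $z\in\Omega'$. Let $G=\mathrm{diag}(G_1,G_2)$. For $z\in\Omega'$, as operators from $L^1_j$ to $L^\infty_i$, the diagonal blocks of $\cL^{-1}-G$ are $\ord(\varepsilon_*)$ and the off-diagonal blocks are $\ord(\beta)$.
\end{proposition}

\begin{proof}
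Proposition \ref{fund} and Schur's test with the weight $k_2^{-1/2}$ show that $R_2(z)=\ord(h^{-1})$ on $L^2$, hence from $L^2$ to the semiclassical space $H^2$. Take $\tilde V\in C_0^\infty$ supported near the well, with $V_1+\tilde V\ge c$. Then $P_1^\theta+\tilde V-z$ is coercive, and its inverse is $\ord(1)$. By a Neumann series for the Schur complement, $H_\theta+\mathrm{diag}(\tilde V,0)-z$ is invertible. This gives the Fredholm property.

Let $z\in\Omega'$, and let $B$, $X$, $Y$ be the off-diagonal block matrices with entries $B_i$, $X_{ij}$, $Y_{ij}$, $\{i,j\}=\{1,2\}$. By \eqref{homeq},
\[
\cL(1+X)G=1+(X+YG)-BXG .
\]
On $L^1_1\oplus L^1_2$, \eqref{Gj} and Lemma \ref{hom} show that the off-diagonal operator $X+YG$ is $\ord(\beta)$, and that the diagonal operator $BXG$ is $\ord(\varepsilon_*)$. Hence
\begin{equation}\label{Neu}
(1+X)G\big(1+X+YG-BXG\big)^{-1}
\end{equation}
is a right inverse of $\cL$, with values in $L^1\cap L^\infty$. So $H_\theta-z$ has dense range, and is invertible. The bounds follow by expanding \eqref{Neu}, since $\beta^2\le\varepsilon_*$.
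\end{proof}

\begin{proposition}\label{key}
One has $\Sigma_0=\ord(h^{5/3})$ in $\Omega$. For $z\in\Omega'$,
\[
|\Sigma(z)-\Sigma_0(z)|\le\begin{cases}Ch\varepsilon^2&\text{if $z$ is near},\\ C\big(h^3+h^{\frac73}|E-\lambda|^{2m}\big)&\text{if $z$ is far}.\end{cases}
\]
\end{proposition}

\begin{proof}
Let $\bv=\cL^{-1}(0,B_2\bphi)$ and $\bv^0=G_2B_2\bphi$. Since $B_2\bphi=(0,\psi)$,
\[
\Sigma=-h\int\det(\bphi,B_0\bv_2)\,dx,\qquad\Sigma_0=-h\int\det(\bphi,B_0\bv^0)\,dx .
\]
The matrix $A_0$ has trace zero, so $\det(\bphi,L_0\bu)=\det(\bphi,\bu)'$. We apply \eqref{homeq} with $(i,j)=(0,2)$, and use $L_2(\bv_2-\bv^0)=B_2\bv_1$. This gives
\begin{equation}\label{pair}
\begin{aligned}
\Sigma_0&=h\int\det\big(\bphi,\ X_{02}B_2\bphi+Y_{02}\bv^0\big)\,dx,\\
\Sigma-\Sigma_0&=h\int\det\big(\bphi,\ X_{02}B_2\bv_1+Y_{02}(\bv_2-\bv^0)\big)\,dx .
\end{aligned}
\end{equation}
On the other hand, \eqref{homeq} with $(i,j)=(2,0)$ gives
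\[
\bv^0=X_{20}\bphi-G_2Y_{20}\bphi,\qquad\bv=(0,X_{20}\bphi)+\cL^{-1}(B_1X_{20}\bphi,\,-Y_{20}\bphi).
\]
Thus $\|\bv^0\|_{L^\infty_2}\le C\beta$, and $\Sigma_0=\ord(h\varepsilon_*)=\ord(h^{5/3})$. Only $G_2$ was used here, so this holds in all of $\Omega$.

Now put
\[
\beta'=\int\big(|Y_{20}|_{0\to2}+|Y_{02}|_{2\to0}\big)|\bphi|_0,\qquad
\varepsilon'=\int\big(|B_1X_{20}|_{0\to1}+|X_{02}B_2|_{1\to0}\big)|\bphi|_0 .
\]
By Proposition \ref{inv},
\[
\|\bv_1\|_{L^\infty_1}\le C(\varepsilon'+\beta\beta'),\qquad\|\bv_2-\bv^0\|_{L^\infty_2}\le C(\beta\varepsilon'+\varepsilon_*\beta').
\]
Inserting this into \eqref{pair} and using Lemma \ref{hom}, we obtain
\begin{equation}\label{diff}
|\Sigma-\Sigma_0|\le Ch\big(\varepsilon'^2+\varepsilon_*\beta'^2\big)\le Ch\varepsilon_*^2 .
\end{equation}
If $z$ is far, then $\varepsilon_*\le h+Ch^{2/3}|E-\lambda|^m$. If $z$ is near and $\lambda\ge-C_1h^{2/3}$, for any fixed $C_1$, then $\varepsilon_*\le C\varepsilon$. In both cases we are done.

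It remains to remove the logarithm when $z$ is near and $\lambda\le-C_1h^{2/3}$, with $C_1$ large. The point $x_c$ then lies in the forbidden region of $\varphi$, and $|\bphi|_0\le Ce^{-c\kappa^3/h}$ for $r\le c\kappa^2$. For the rest of the integrals, we sum \eqref{dy1} and \eqref{dy2} over $R\ge c\kappa^2$ only. We find $\beta'\le Ch\kappa^{m-2}$ and $\varepsilon'\le C(h+\beta^2)\le C\varepsilon$. Therefore
\[
\varepsilon_*\beta'^2\le C\varepsilon^2\,\frac h{\kappa^3}\Big(1+\ln\frac{\kappa^3}h\Big)\le C\varepsilon^2,
\]
and the first inequality in \eqref{diff} concludes the proof.
\end{proof}

\section{Resonance expansion}

We say that $g\in C_0^\infty((-4\delta_*,4\delta_*))$ is \emph{admissible} if $g^{(n)}=\ord(h^{-n})$ for all $n\ge0$, and $g$ is constant on $[\lambda'-2c_*h,\lambda'+2c_*h]$ for each eigenvalue $\lambda'$ of $P_1$. In this section $\lambda'$ runs over $\Sp(P_1)\cap[-4\delta_*,4\delta_*]$.

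\begin{proposition}\label{exp}
Each disc $|z-\lambda'|<c_*h$ contains exactly one resonance $\rho_{\lambda'}$, which is simple, and $\rho_\lambda=\lambda+\ord(h^{5/3})$. Let $b_{\lambda'}$ be the residue of $-\mathcal G$ at $\rho_{\lambda'}$. Then
\begin{equation}\label{sumb}
\sum_{\lambda'\ne\lambda}|b_{\lambda'}|=\ord(\varepsilon^2),
\end{equation}
and, for admissible $g$ and $t\ge0$,
\begin{equation}\label{expansion}
\la e^{-itH}g(H)\phi,\phi\ra=\sum_{\lambda'}g(\lambda')b_{\lambda'}e^{-it\rho_{\lambda'}}+e^{-it\lambda}q_g(t)+\ord(\varepsilon^2\la ht\ra^{-\infty}).
\end{equation}
\end{proposition}

\begin{proof}
Proposition \ref{inv} holds uniformly when the off-diagonal part of $H$ is multiplied by $\varsigma\in[0,1]$. So the rank of the Riesz projection of the disc is independent of $\varsigma$, and it equals $1$ for $\varsigma=0$. On the circle $|z-\lambda|=c_*h$ we have $\Sigma=\ord(h^{5/3})$. Integrating $\mathcal G$ and $(z-\lambda)\mathcal G$ over it, we get $b_\lambda=1+\ord(h^{2/3})$ and $b_\lambda(\rho_\lambda-\lambda)=\ord(h^{5/3})$.

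Let $\Delta(z)=(\Sigma-\Sigma_0)(z)/(z-\lambda)^2$. Let $\mathcal C$ be the union of all the circles $|z-\lambda'|=c_*h$ and of the part of $[-4\delta_*,4\delta_*]$ outside them. Proposition \ref{key} and Cauchy's estimates on discs of radius $c_*h/4$ give, for every $n\ge0$,
\begin{equation}\label{intD}
\int_{\mathcal C}|(h\partial_z)^n\Delta|\,|dz|\le C_n\big(\varepsilon^2+h^3\kappa^{-2}+h^{\frac73}\kappa^{2m-2}\big)\le C_n'\varepsilon^2 .
\end{equation}
Since $\Sigma_0$ is holomorphic in $\Omega$, this implies \eqref{sumb}.

Let $\mathcal C_-=\mathcal C\cap\{\im z\le0\}$, oriented from left to right. We move the contour in Stone's formula to $\mathcal C_-$, which is allowed since $g$ is constant where the contour moves. The left side of \eqref{expansion} becomes the sum over the resonances plus
\[
\frac1{2\pi i}\int_{\mathcal C_-}e^{-itz}g(\re z)\big(\mathcal G(z)-\overline{\mathcal G(\bar z)}\big)\,dz .
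\]
By \eqref{G},
\[
\mathcal G(z)-\overline{\mathcal G(\bar z)}=\frac{2\pi i\,\sigma(z)}{(z-\lambda)^2}+\Delta(z)-\overline{\Delta(\bar z)},
\]
where $\sigma$ is continued holomorphically. The first term gives $e^{-it\lambda}q_g(t)$. In the other two we integrate by parts any number of times, and use \eqref{intD} and $|e^{-itz}|\le1$. There are no boundary terms, because the integrand is holomorphic near the corners of $\mathcal C_-$.
\end{proof}

From now on $\rho=\rho_\lambda$ and $b=b_\lambda$.

\section{Asymptotics of $\sigma(E)$}

\begin{proposition}\label{FC}
There is a smooth real function
\[
\zeta(E,\lambda)=\gamma^{-\frac13}(E/\tau_2+\lambda/\tau_1)+\ord(E^2+\lambda^2)
\]
such that, for $|E|\le4\delta_*$,
\begin{equation}\label{sigma}
\sigma(E)=h^{\frac53}\Big(\alpha_0\ai(-h^{-\frac23}\zeta)+h^{\frac13}\alpha_1\ai'(-h^{-\frac23}\zeta)\Big)^2+\ord(h^\infty).
\end{equation}
All $E$-derivatives of the remainder are $\ord(h^\infty)$. The functions $\alpha_n(E,\lambda,h)$ are real, and bounded together with all their $E$-derivatives. Up to $\ord(|E|+|\lambda|+h)$,
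\begin{equation}\label{alpha}
\alpha_0=\cK^{\frac12}a_0(0),\qquad\alpha_1=-\cK^{\frac12}\gamma^{-\frac13}a_1(0).
\end{equation}
If $a_0(0)=0$, then moreover $\alpha_0(\lambda,\lambda,h)=\ord(h+\lambda^2)$.
\end{proposition}

\begin{proof}
\emph{Step 1: local solutions.} Let $\Phi_j(\xi,E)=\int_0^\xi x_j(E-s^2)\,ds$. The WKB construction in the momentum variable gives a classical symbol $e_j\sim\sum h^ne_{j,n}(\xi,E)$, with $e_{j,0}=|V_j'(x_j(E-\xi^2))|^{-1/2}$ near $\xi=0$ and with small support in $\xi$, such that
\[
w_j(x)=(2\pi h)^{-\frac12}\int e^{i(x\xi-\Phi_j(\xi,E))/h}e_j\,d\xi
\]
solves $(P_j-E)w_j=\ord(h^\infty)$ on a small interval $[-r_0,r_0]$. We assume $\delta_*\ll r_0$. Since $\Phi_j$ is odd in $\xi$, taking the real part only changes the lower-order terms of $e_j$, so we take $w_j$ real.

Let $u$ be the real exact solution that decays on the forbidden side of $x_j(E)$, with $|\bu|_j=1$ at $x_j(E)$. The Wronskian of $u$ and $w_j$ is $\ord(h^\infty)$ at the forbidden end of $[-r_0,r_0]$, and its derivative is $\ord(h^\infty)$. Hence, for some real multiple $u_j$ of $u$, the Cauchy data of $w_j-u_j$ at $x_j(E)$ are $\ord(h^\infty)$. It follows that $u_j=w_j+\ord(h^\infty)$ on $[-r_0,r_0]$, with derivatives. Here we use \eqref{growth} on the allowed side and the maximum principle on the forbidden side.

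\emph{Step 2: normalization.} On the allowed side, at a fixed distance from $x_j(E)$, stationary phase gives $w_j=w_j^++\overline{w_j^+}$. The function $w_j^+$ is a WKB solution to all orders, with positive momentum and leading modulus $2^{-1/2}(E-V_j)^{-1/4}$. Its flux $\mathcal J_j=2\im(\overline{w_j^+}\,h\partial_xw_j^+)$ is a classical symbol in $(E,h)$, equal to $1+\ord(h)$.

Since $V_2^{(n)}=\ord(\la x\ra^{-n})$, the approximation \eqref{LG} of the outgoing solution $u_R$ extends to all orders in $h$ for $\re x\ge r_0/2$ \cite[Chapter 10]{Ol}. Thus $u_2=u^++\overline{u^+}$, where $u^+$ is a multiple of $u_R$ and $u^+=w_2^++\ord(h^\infty)$ on $[r_0/2,r_0]$. Its exact flux is $\mathcal J=\mathcal J_2+\ord(h^\infty)$. For $x\le y$, the kernel of $(P_2-E-i0)^{-1}$ is $iu_2(x)u^+(y)/(h\mathcal J)$. Consequently,
\begin{equation}\label{rank1}
\im(P_2-E-i0)^{-1}(x,y)=\frac{u_2(x)u_2(y)}{2h\mathcal J}.
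\end{equation}

For $j=1$ and $E=\lambda$ we have $\varphi=\pm u_1/\|u_1\|$. Step 1 also applies at the turning point near $x^*$, and the WKB form persists inside the well. If $f$ is smooth and supported near a turning point or inside the well, stationary phase then gives
\[
\int fu_1^2\,dx=\int_{\{V_1<\lambda\}}f(\lambda-V_1)^{-\frac12}dx+\ord(h).
\]
A partition of unity yields $\|u_1\|^2=T(\lambda)+\ord(h)$. With $u_2$ at energy $E$ and $u_1$ at energy $\lambda$, we have shown that
\begin{equation}\label{sig2}
\sigma(E)=\frac{h\,\mathcal I^2}{2\pi\mathcal J\|u_1\|^2},\qquad\mathcal I=\int_\R u_2\,W^*u_1\,dx .
\end{equation}

\emph{Step 3: the overlap.} The region $|x|\ge r_0/2$ contributes $\ord(h^\infty)$ to $\mathcal I$. Insert a cut-off in $x$, and replace $u_2$ and $u_1$ by $\overline{w_2}$ and $w_1$. Stationary phase in $x$ and one of the two momenta gives
\[
\mathcal I=\int e^{i\Phi/h}e\,d\xi+\ord(h^\infty),\qquad\Phi=\Phi_2(\xi,E)-\Phi_1(\xi,\lambda).
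\]
Here $e$ is a classical symbol. Near $\xi=0$ its leading term is $e_{1,0}e_{2,0}\,(a_0(x)-ia_1(x)\xi)$, evaluated at $x=x_1(\lambda-\xi^2)$. The phase is odd in $\xi$, and
\[
\partial_\xi\Phi=\gamma\xi^2-E/\tau_2-\lambda/\tau_1+\ord(\xi^4+E^2+\lambda^2).
\]
We apply the Chester--Friedman--Ursell theorem \cite[Theorems 7.5.13 and 7.7.18]{Ho}. There is a smooth change of variable $\xi\mapsto p$, depending on $(E,\lambda)$, with $\Phi=p^3/3-\zeta p+\Phi_0(E,\lambda)$, and
\[
\mathcal I=2\pi h^{\frac13}e^{i\Phi_0/h}\Big(d_0\ai(-h^{-\frac23}\zeta)-ih^{\frac13}d_1\ai'(-h^{-\frac23}\zeta)\Big)+\ord(h^\infty).
\]
The $d_n$ are classical symbols in $(E,\lambda,h)$. At leading order, $d_0+d_1p$ is the remainder of $e\,d\xi/dp$ on division by $p^2-\zeta$.

At $E=\lambda=0$ we have $p=\gamma^{1/3}\xi+\ord(\xi^3)$. This gives the stated linear part of $\zeta$, and the leading values
\[
d_0=(\tau_1\tau_2)^{-\frac12}\gamma^{-\frac13}a_0(0),\qquad-id_1=-(\tau_1\tau_2)^{-\frac12}\gamma^{-\frac23}a_1(0).
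\]
For $\zeta>0$ the two critical values of $\Phi$ are opposite, so $\Phi_0=0$. Hence $\Phi_0=\ord(|\zeta|^\infty)$ for $\zeta\le0$, and the decay of the Airy function allows us to drop the factor $e^{i\Phi_0/h}$. Since $\mathcal I$ is real, we may replace $d_0$ and $-id_1$ by their real parts. Now \eqref{sig2} gives \eqref{sigma} and \eqref{alpha}. Each $E$-derivative of the remainder is bounded by a power of $h$, by Proposition \ref{key} and Cauchy's estimates. By interpolation, it is $\ord(h^\infty)$.

Finally, let $a_0(0)=0$ and $E=\lambda>0$. The critical points $\xi=\pm\sqrt\lambda$ correspond to $x=0$, so the leading term of $e$ is purely imaginary at both. Hence the leading term of $\re d_0(\lambda,\lambda)$ vanishes for $\lambda>0$. Being smooth, it is $\ord(\lambda^2)$ for all $\lambda$.
\end{proof}

\section{Estimates on $q(t)$}

For $s\ge0$ let $J_s(f)=\int e^{-isy}f(y)(y-i0)^{-2}dy$. If $f\in C_0^\infty$ has Fourier transform $\hat f$, then
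\begin{equation}\label{Four}
J_s(f)=-\int_0^\infty v\hat f(s+v)\,dv .
\end{equation}
Since $\sigma^{(n)}=\ord(h^{5/3-n})$, it follows that
\begin{equation}\label{late}
q(t)=\ord(h^\infty)\qquad\text{for }t\ge t_1:=h^{-\frac76}.
\end{equation}
We also have, for any $\ell>0$,
\begin{equation}\label{Jbound}
|J_s(f)|\le C\sum_{n=0}^2\ell^{n-1}\sup_{|y|\le\ell}|f^{(n)}|+\int_{|y|\ge\ell}\frac{|f|}{y^2}\,dy .
\end{equation}
Indeed, $f(0)+f'(0)y/(1+iy/\ell)$ is bounded and holomorphic in the lower half-plane, so $J_s$ vanishes on it. After subtracting this function from $f$, the integral converges absolutely and is bounded as stated.

Put $y=\omega h^{-2/3}(E-\lambda)$, $Z(y)=h^{-2/3}\zeta(E,\lambda)$ and $\mu=Z(0)$. By Proposition \ref{FC},
\begin{equation}\label{qJ}
q(t)=h\omega J_s(f)+\ord(h^\infty),\qquad f=\chi(E)\big(\alpha_0\ai(-Z)+h^{\frac13}\alpha_1\ai'(-Z)\big)^2,
\end{equation}
with $s=h^{2/3}t/\omega$. On the support of $f$ we have $1/2\le Z'\le2$ and $Z''=\ord(h^{2/3})$. The number $\mu$ has the sign of $\lambda$, and
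\[
\kappa^2\asymp h^{\frac23}\la\mu\ra,\qquad K^2\asymp h^{\frac23}(\la\mu\ra+|y|).
\]
We recall \cite[Chapter 11]{Ol} that $|\ai^{(n)}(-Z)|\le C_n\la Z\ra^{n/2-1/4}e^{-\frac23Z_-^{3/2}}$, where $Z_-=\max(-Z,0)$. Hence
\begin{equation}\label{fbound}
0\le f\le CK^{2m}\la Z\ra^{-\frac12}e^{-Z_-^{3/2}} .
\end{equation}
For $Z\ge1$ and $n=0,1$, one has
\begin{equation}\label{osc}
\ai^{(n)}(-Z)=\re\big(\mathsf A_n(Z)e^{\frac23iZ^{3/2}}\big),\qquad\mathsf A_n=\frac{(-i)^ne^{-i\pi/4}}{\sqrt\pi}Z^{\frac n2-\frac14}\big(1+\ord(Z^{-\frac32})\big),
\end{equation}
and the expansion of $\mathsf A_n$ may be differentiated.

\begin{proposition}\label{window}
For $|\lambda|\le C_0h^{2/3}$ and $t\ge0$,
\[
q(t)=h^{1+\frac{2m}3}\Big(\omega\cK_mQ_m(\mu_0,h^{\frac23}t/\omega)+\ord(h^{\frac13})\Big).
\]
\end{proposition}

\begin{proof}
Let $\tilde f=h^{-2m/3}f$ and $f^\circ=\cK_m\ai^{(m)}(-\mu_0-y)^2$. We must show that $J_s(\tilde f-f^\circ)=\ord(h^{1/3})$. For $n\le2$ we have $\partial_y^n(Z-\mu_0-y)=\ord(h^{2/3}\la y\ra^{2-n})$, and the errors in \eqref{alpha} are $\ord(h^{2/3}\la y\ra)$. Fix $R_0$ large. For $y\le R_0$, the function $\tilde f-f^\circ$ and its first two derivatives are $\ord(h^{1/3}e^{-|y|})$. By \eqref{Jbound}, this region contributes $\ord(h^{1/3})$.

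For $y\ge R_0$ we use \eqref{osc} to write
\[
\tilde f=f_0+\re(f_1e^{i\Theta}),\qquad f^\circ=f_0^\circ+\re(f_1^\circ e^{i\Theta^\circ}),
\]
with $\Theta=\frac43Z^{3/2}$ and $\Theta^\circ=\frac43(\mu_0+y)^{3/2}$. The four amplitudes are $\ord(y^{m-1/2})$. Since $\re(\mathsf A_0\overline{\mathsf A_1})=\ord(Z^{-3/2})$, we have, where $\chi=1$,
\[
f_0-f_0^\circ=\ord\big(h^{\frac23}y^{m+\frac12}+h^{\frac13}y^{m-\frac32}\big),
\]
\[
f_1-f_1^\circ=\ord(h^{\frac13}y^m),\qquad\Theta-\Theta^\circ=\ord(h^{\frac23}y^{\frac52}).
\]
All these bounds persist after applying $y\partial_y$ once. Splitting the integral at $y=ch^{-2/3}$, we get $\int_{R_0}^\infty|f_0-f_0^\circ|y^{-2}dy=\ord(h^{1/3})$.

On $[R,2R]$ the phases $\pm\Theta-sy$ and $\pm\Theta^\circ-sy$ have second derivatives of modulus at least $cR^{-1/2}$. By van der Corput's lemma \cite[VIII.1.2]{St}, an integral with such a phase is bounded by $CR^{1/4}$ times the sum of the supremum and the variation of its amplitude. For $R\le h^{-4/15}$ we apply this to the amplitude $(f_1e^{i(\Theta-\Theta^\circ)}-f_1^\circ)y^{-2}$ and its conjugate, and get $\ord(h^{1/3}R^{m-7/4}+h^{2/3}R^{m+1/4})$. For $R\ge h^{-4/15}$ we treat $f_1$ and $f_1^\circ$ separately, and get $\ord(R^{m-9/4})$. Both dyadic sums are $\ord(h^{1/3})$.
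\end{proof}

\begin{proposition}\label{qsize}
One has $\sup_{t\ge0}|q(t)|\le C\eta$. If $a_m(0)\neq0$ and $\kappa$ is small enough, then $\sup_{t\ge0}|q(t)|\ge c\eta$.
\end{proposition}

\begin{proof}
We have $\eta\asymp h\kappa^{2m}\la\mu_-\ra^{-3/2}$. Since $\int_{|y|\le R}\la Z\ra^{-1/2}dy\le CR^{1/2}$, a dyadic sum and \eqref{fbound} give
\begin{equation}\label{tail}
\int_{|y|\ge\la\mu\ra/4}f\,y^{-2}dy\le C\kappa^{2m}\la\mu\ra^{-\frac32}.
\end{equation}
For $|y|\le\la\mu\ra/4$ and $n\le2$, we have
\begin{equation}\label{inner}
|f^{(n)}|\le C\kappa^{2m}\la\mu\ra^{\frac{n-1}2}e^{-c\mu_-^{3/2}}.
\end{equation}
The upper bound follows from \eqref{Jbound} with $\ell=\la\mu\ra^{-1/2}/4$.

For the lower bound we distinguish three cases, with $C_1$ a large constant.

\emph{Case $\mu\le-C_1$.} By \eqref{Jbound} and \eqref{inner}, the region $|y|\le\la\mu\ra/4$ contributes $\ord(\kappa^{2m}e^{-c|\mu|^{3/2}})$ to $J_0(f)$. Elsewhere the integrand is non-negative. Where $|\mu|\le Z\le2|\mu|$, we have $y\asymp|\mu|$, $\chi=1$ and
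\[
f=\cK_mh^{\frac{2m}3}\ai^{(m)}(-Z)^2+\ord(\kappa^{2m+1}|\mu|^{-\frac12}).
\]
By \eqref{osc}, this region contributes at least $c\kappa^{2m}|\mu|^{-3/2}$. Hence $|q(0)|\ge c\eta$.

\emph{Case $\mu\ge C_1$.} Put $v=\mu^{1/2}Z'(0)y$, and let $\mathfrak a$ be the value of $\alpha_0-i\zeta^{1/2}\alpha_1$ at $E=\lambda$. Then $|\mathfrak a|\asymp\kappa^m$. By \eqref{osc},
\[
\mu^{\frac12}f=\frac1{2\pi}\Big(|\mathfrak a|^2+\re\big(-i\mathfrak a^2e^{\frac43i\mu^{3/2}}e^{2iv}\big)\Big)+\ord(\kappa^{2m}\mu^{-\frac32})
\]
in $C^2$ on each fixed interval $|v|\le V$. By \eqref{tail} and \eqref{inner}, the region $|v|\ge V$ contributes $\ord(\kappa^{2m}(V^{-1}+\mu^{-3/2}))$ to $J_0(f)$. Now $J_0(1)=J_0(e^{-2iv})=0$ and $J_0(e^{2iv})=-4\pi$. Using \eqref{Jbound}, we obtain
\[
J_0(f)=iZ'(0)\,\mathfrak a^2e^{\frac43i\mu^{3/2}}+o(\kappa^{2m})\qquad(\mu\to+\infty).
\]
Hence $|q(0)|\ge c\eta$ again.

\emph{Case $|\mu|\le C_1$.} By the Appendix, $\sup_{s\ge0}|Q_m(\mu_0,s)|$ is positive. It is lower semicontinuous in $\mu_0$, hence bounded below on compact sets. We conclude by Proposition \ref{window}.
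\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{th1}]
Choose an admissible $g$ with $0\le g\le1$ and $g=1$ on $[-2\delta_*,2\delta_*]$. This is done by letting $g$ vary only inside two gaps of $\Sp(P_1)$. By the spectral theorem,
\begin{equation}\label{nocut}
|\la e^{-itH}(1-g(H))\phi,\phi\ra|\le\delta_*^{-2}\|(H-\lambda)\phi\|^2=\ord(h^2).
\end{equation}
Also $q_g-q=\ord(h^2)$, since $\int\sigma\le h^2\|\psi\|^2$. So Proposition \ref{exp} gives the first formula in \eqref{main1}, and taking $t=0$ gives the second. Then \eqref{upper} follows from Proposition \ref{qsize}, \eqref{sizes} and $\im\rho\le0$.

For the lower bound, put $a(t)=e^{it\lambda}\cA_\phi(t)$ and consider
\[
\mathcal D(t)=a(t)a(t+2t_1)-a(t+t_1)^2,\qquad0\le t\le t_1=h^{-\frac76}.
\]
This expression vanishes when $a$ is replaced by an exponential. Since $|a|\le1$, a bound $\sup_{t\ge0}|\cA_\phi(t)-b'e^{-it\rho'}|\le\epsilon\le1$ therefore implies $|\mathcal D|\le6\epsilon$. On the other hand, \eqref{main1} and \eqref{late} give
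\[
\mathcal D(t)=q(t)\,b\,e^{-i(t+2t_1)(\rho-\lambda)}+\ord(\varepsilon^2)=q(t)\big(1+\ord(h^{\frac12})\big)+\ord(\kappa\eta).
\]
By Proposition \ref{qsize} and \eqref{late}, $|q(t)|\ge c\eta$ for some $t\le t_1$. This proves \eqref{lower} when $\delta$ and $h$ are small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Here $\varepsilon^2=\ord(h^{(4+2m)/3})$. Combine \eqref{main1} with Proposition \ref{window} and formula \eqref{Q0} of the Appendix.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
The cut-off $g$ is admissible if $c_*$ is small, and $g(\lambda')=0$ for $\lambda'\ne\lambda$. So it is enough to compute the term $q_g$ in \eqref{expansion}. We have
\[
q_g(t)=h^{-1}J_{ht}\big(g_0\,\sigma(\lambda+h\,\cdot)\big).
\]
For $E=\lambda+hv$ with $v$ bounded, $h^{-2/3}\zeta=\mu_0+\omega h^{1/3}v+\ord(h^{2/3})$. The errors in \eqref{alpha} are $\ord(h^{2/3})$, and $\alpha_0=\ord(h)$ if $m=1$. Thus Proposition \ref{FC} gives
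\[
h^{-1}\sigma(\lambda+hv)=h^{\frac23}\mathcal B(\mu_0)+h\,\omega\,\mathcal B'(\mu_0)\,v+\ord(h^{\frac{4+2m}3}),
\]
with the same bound for all $v$-derivatives of the remainder. We conclude by \eqref{Four}, which also shows that $F_1(s)$ and $F_2(s)$ decay rapidly as $s\to+\infty$.
\end{proof}

We end by showing that the neighbouring resonances do contribute at the order $h^{4/3}$.

\begin{proposition}\label{sharp}
Suppose that $a_0(0)\neq0$, $|\lambda|\le C_0h^{2/3}$, and $|\ai(-\mu_0)|$ is bounded below by a positive constant. Then the supremum over $t\ge0$ of the modulus of the error in \eqref{main2} is at least $ch^{4/3}$.
\end{proposition}

\begin{proof}
Multiply the off-diagonal part of $H_\theta$ by $\varsigma\in\C$, leaving $\Psi$ unchanged. This multiplies $B$, $X$ and $Y$ by $\varsigma$ in \eqref{Neu}. For $z\in\Omega'$, the arguments of Section 5 then show that $\Sigma-\Sigma_0$ is holomorphic and $\ord(h^{5/3})$ for $|\varsigma|\le ch^{-1/3}$. It is even in $\varsigma$ and vanishes at $0$. By Cauchy's estimates, at $\varsigma=1$,
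\[
\Sigma-\Sigma_0=h^4(WR_2\psi,R_1WR_2\psi)+\ord(h^3).
\]
Let $\lambda_1$ be the eigenvalue of $P_1$ that follows $\lambda$, with eigenfunction $\varphi_1$ and density $\sigma_1$. Integrating over the circle around $\lambda_1$, we find
\[
b_{\lambda_1}=\frac{\Xi^2}{(\lambda_1-\lambda)^2}+\ord(h^2),\qquad\Xi=h^2(W^*\varphi_1,R_2(\lambda_1)\psi).
\]
By \eqref{rank1} and \eqref{sigma}, $(\im\Xi)^2=\pi^2\sigma(\lambda_1)\sigma_1(\lambda_1)\ge ch^{10/3}$. Hence $|b_{\lambda_1}|\ge ch^{4/3}$.

For $t\in[t_1,2t_1]$, the term containing $Q_0$ in \eqref{main2} is $\ord(h^2)$, by \eqref{Qint}. So, by \eqref{expansion}, \eqref{late} and \eqref{nocut}, the error in \eqref{main2} equals
\[
\sum_{\lambda'\ne\lambda}g(\lambda')b_{\lambda'}e^{-it\rho_{\lambda'}}+\ord(h^2),
\]
with $g$ as in \eqref{nocut}. Multiply by $e^{it\lambda_1}$ and average over $[t_1,2t_1]$. We have $\rho_{\lambda_1}-\lambda_1=\ord(h^{5/3})$, and $|\rho_{\lambda'}-\lambda_1|\ge ch$ for $\lambda'\neq\lambda_1$. By \eqref{sumb}, the average is $b_{\lambda_1}+\ord(h^{3/2})$.
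\end{proof}

\section{Appendix: the functions $Q_m$}

Let $\mathcal M(y)=\pi\big[\ai^{(m)}(\bi^{(m)}+i\ai^{(m)})\big](-\mu-y)$. Since $(\bi+i\ai)(x)=2e^{i\pi/6}\ai(e^{2\pi i/3}x)$, this entire function is $\ord(\la y\ra^{m-1/2})$ for $\im y\ge0$. On the real axis, $\ai^{(m)}(-\mu-y)^2=(\mathcal M-\overline{\mathcal M})/(2\pi i)$. Closing the contour upwards for $\mathcal M$ and downwards for $\overline{\mathcal M}$, we get $Q_m(\mu,0)=\mathcal M'(0)$. By the Airy equation, this reads
\begin{equation}\label{Q0}
Q_m(\mu,0)=-\pi(-\mu)^m\big[\ai\cdot(\bi+i\ai)\big]'(-\mu).
\end{equation}
The imaginary part of the derivative is $2\ai\ai'$. Where it vanishes, the real part $\ai'\bi+\ai\bi'$ equals $\pm1/\pi$, by the Wronskian relation. So the derivative has no real zero.

As a distribution in $s$, $-\partial_s^2Q_m(\mu,s)$ is the Fourier transform of the real function $\ai^{(m)}(-\mu-\cdot)^2$. If $Q_m(\mu,\cdot)$ vanished on $\R_+$, this transform would be supported at $0$, and the function would be a polynomial. Hence $Q_m(\mu,\cdot)$ does not vanish identically on $\R_+$.

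For $m=0$ the transform is a Gaussian integral, because $\widehat{\ai}(\xi)=e^{i\xi^3/3}$. For $s>0$ it equals $(4\pi s)^{-1/2}e^{i(\mu s-s^3/12-\pi/4)}$. Since $Q_0(\mu,s)\to0$ as $s\to+\infty$, we obtain
\begin{equation}\label{Qint}
Q_0(\mu,s)=-\frac{e^{-i\pi/4}}{2\sqrt\pi}\int_s^{+\infty}\frac{v-s}{\sqrt v}\,e^{i(\mu v-v^3/12)}\,dv=\ord(\la s\ra^{-\frac92}).
\end{equation}
The last bound follows by integration by parts, and is locally uniform in $\mu$.

\end{document}
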